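\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\epsi}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ipr}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\rholower}{\underline{\rho}}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\smt}{smt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Nearly antipodal vectors and the Steiner ratio]{Nearly antipodal vectors and the Steiner ratio of a normed space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
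The \emph{Steiner ratio} $\rho(X)$ of a normed space $X$ is the infimum, over all finite sets, of the length of a shortest network divided by the length of a minimal spanning tree. It is always at least $1/2$.
We show that if the unit ball contains at most $n$ points at mutual distances greater than $2-\epsi$, then $\rho(X)-1/2\geq c\epsi/(n\log n)$, and that this is best possible for all $n$ and $\epsi$, up to the absolute constant $c$.
It follows that $\rho(X)>1/2$ if and only if $X$ is P-convex in the sense of Kottman.
In particular, every non-reflexive Banach space has Steiner ratio exactly $1/2$, and a Banach space has an equivalent norm with a larger ratio if and only if it is super-reflexive.

In finite dimensions we show that $\rho(\ell_\infty^d)-1/2$ has order exactly $1/(d2^d)$, so that the vertex set of the cube, which is extremal in the plane, is not extremal in high dimensions.
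For every other $d$-dimensional space this difference is at least $c/(d^22^d)$.

The lower bounds come from a packing argument carried out simultaneously at all scales of a Steiner tree, and the upper bounds from a dyadic construction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Notation}
We write $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm.
Constants implied by $O(\cdot)$ and $\Theta(\cdot)$ are absolute.

Throughout, $X$ is a non-zero real normed space of finite or infinite dimension, with closed unit ball $B_X$ and dual $X^*$.
A \emph{Minkowski space} is a normed space of finite dimension.
The $i$-th coordinate of $x\in\bR^d$ is $x(i)$, and $e_1,\dots,e_d$ is the standard basis.
The \emph{modulus of convexity} of $X$ is
\[\delta_X(t):=\inf\bigl\{1-\tfrac12\norm{x+y} : x,y\in B_X,\ \norm{x-y}\geq t\bigr\}.\]
A Banach space $X$ is \emph{super-reflexive} if every Banach space that is finitely representable in $X$ is reflexive.

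A \emph{Steiner tree} of a finite set $N\subset X$ is a finite tree $T$ whose vertex set lies in $X$ and contains $N$.
The points of $N$ are its \emph{terminals}, and its \emph{length} $\ell(T)$ is the sum of $\norm{x-y}$ over its edges $xy$.
We write $\smt(N)$ for the infimum of the lengths of the Steiner trees of $N$, and $\mst(N)$ for the least length of a tree with vertex set exactly $N$.

\section{Introduction}
\begin{definition}
The \emph{Steiner ratio} of $X$ is
\[\rho(X):=\inf\left\{\frac{\smt(N)}{\mst(N)} : N\subset X,\ 2\leq\abs{N}<\infty\right\}.\]
For $0<\epsi\leq1$, a subset of $B_X$ is \emph{$\epsi$-antipodal} if any two of its points are at distance greater than $2-\epsi$.
The supremum of the cardinalities of the finite $\epsi$-antipodal sets is denoted by $A(X,\epsi)$.
\end{definition}
The Steiner ratio measures how much can be saved by adding junctions to a network.
The purpose of this paper is to show that its distance from the trivial bound $1/2$ is governed by the numbers $A(X,\epsi)$, and to find the sharp form of this dependence.
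Section~\ref{previous} describes the background, Section~\ref{new} states the results, and Section~\ref{organisation} says where they are proved.

\subsection{Previous work}\label{previous}
The local structure of a shortest network leads to extremal problems on unit vectors.
Lawlor and Morgan \cite{LM} described the junctions of shortest networks in a smooth Minkowski space by means of unit functionals with small subset sums, and deduced that at most $d+1$ edges meet at a junction in dimension $d$.
Such families were studied further by F\"uredi, Lagarias and Morgan \cite{FLM} and by Swanepoel \cite{Sw16}.
The latter paper, which is our starting point, estimates their size over all norms of a given dimension, and in several cases finds $\ell_\infty^d$ to be extremal.
Without smoothness the degrees can reach $2^d$, and they are $O(2^dd^2\log d)$ in general \cite{Sw05}.

We consider the corresponding global problem, in which the total length of the network takes the place of the degree of a vertex.
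The basic estimate is obtained by walking around the tree.
\begin{theorem}[Moore, see \cite{GP}]\label{moore}
$\rho(X)\geq 1/2$ for every $X$.
\end{theorem}
In the other direction, joining the origin to each point of a separated set gives the following.
\begin{proposition}\label{star}
If $B_X$ contains $m\geq2$ points at mutual distances at least $r>0$, then $\rho(X)\leq m/((m-1)r)$.
\end{proposition}
For the vertices of the cube this reads
\begin{equation}\label{cube}
\rho(\ell_\infty^d)\leq\frac{2^{d-1}}{2^d-1}=\frac12+\frac{1}{2^{d+1}-2}.
\end{equation}
In dimension two no configuration does better, in any norm.
\begin{theorem}[Hwang \cite{Hwang}; Gao, Du and Graham \cite{GDG}]\label{plane}
$\rho(\ell_\infty^2)=2/3$, and $\rho(X)\geq2/3$ for every two-dimensional $X$.
\end{theorem}
Euclidean spaces have an extensive literature, beginning with Gilbert and Pollak \cite{GP}.
Du \cite{Du} showed that their Steiner ratios exceed $0.615$ in all dimensions; see \cite{Plane,High} for recent work.
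The monograph of Cieslik \cite{Cieslik} surveys other spaces.
We know of no published improvement of Theorem~\ref{moore} that is valid for all norms of a fixed dimension $d\geq3$.

Nearly antipodal sets have been studied in Banach space theory for different reasons.
Following Kottman \cite{Kottman}, $X$ is called \emph{P-convex} if $A(X,\epsi)<\infty$ for some $\epsi>0$.
\begin{theorem}[Kottman \cite{Kottman}]\label{kottman}
Every P-convex Banach space is reflexive.
Uniformly convex spaces and uniformly smooth spaces are P-convex.
\end{theorem}

\subsection{Overview of new results}\label{new}
By Proposition~\ref{star}, a large nearly antipodal set forces $\rho(X)$ to be close to $1/2$.
Our main result is a converse.
\begin{theorem}\label{main}
Let $n\geq2$ and $0<\epsi\leq1$. If $A(X,\epsi)\leq n$, then
\[\rho(X)\geq\frac12+\frac{\epsi}{48\,n\log(4n)}.\]
\end{theorem}
The bound has the right order in both parameters simultaneously. In particular, the logarithm is needed.
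\begin{theorem}\label{sharp}
For all $n\geq2$ and $0<\epsi\leq1$ there is a Minkowski space $X$ with $A(X,\epsi)\leq n$ and
\[\rho(X)=\frac12+O\Bigl(\frac{\epsi}{n\log n}\Bigr).\]
\end{theorem}
Theorem~\ref{main} identifies the spaces for which Moore's bound is attained.
\begin{corollary}\label{pconvex}
$\rho(X)>1/2$ if and only if $X$ is P-convex.
In that case, if $P$ is the least integer $n\geq2$ with $A(X,1/n)\leq n$, then
\[\frac{1}{48P^2\log(4P)}\leq\rho(X)-\frac12\leq\frac{3}{4P-6}.\]
\end{corollary}
\begin{corollary}\label{reflexive}
A Banach space has an equivalent norm with Steiner ratio greater than $1/2$ if and only if it is super-reflexive.
In particular, $\rho(X)=1/2$ for every non-reflexive Banach space $X$.
\end{corollary}
By Theorem~\ref{kottman}, all uniformly convex and all uniformly smooth spaces have Steiner ratio greater than $1/2$.
The case $n=2$ of Theorem~\ref{main} gives explicit estimates.
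\begin{corollary}\label{lp}
$\rho(X)\geq1/2+\delta_X(1/2)/100$ for every $X$.
If $1<p<\infty$ and $\kappa:=\min\{p-1,1/(p-1)\}$, then
\[\frac{\kappa}{6400}\leq\rho(\ell_p)-\frac12\leq\frac{\kappa}{2}.\]
\end{corollary}

We next consider Minkowski spaces.
Theorem~\ref{plane} suggests that \eqref{cube} should be an equality for all $d$.
However, its second term does not even have the right order.
\begin{theorem}\label{supnorm}
For all $d\geq2$,
\[\frac{1}{34(d+2)2^d}\leq\rho(\ell_\infty^d)-\frac12\leq\frac{16}{(d-1)2^d}.\]
Inequality \eqref{cube} is strict for all $d\geq32$.
\end{theorem}
Let $\rholower(d)$ be the infimum of $\rho(X)$ over all $d$-dimensional spaces $X$.
\begin{theorem}\label{allnorms}
For all $d\geq2$,
\[\frac{1}{67d(d+3)2^d}\leq\rholower(d)-\frac12\leq\frac{16}{(d-1)2^d}.\]
\end{theorem}
Thus $\rholower(d)-1/2=2^{-d+O(\log d)}$.
The Steiner ratio depends continuously on the norm, so $\rholower(d)$ is also the infimum over smooth spaces.
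Smoothness therefore makes no difference to the global problem, although it reduces the degrees from exponential to linear.

The two sides of Theorem~\ref{allnorms} differ by a factor of order $d$, and we have not been able to close this gap.
It arises because the volume estimate for $A(X,\epsi)$ is of order $2^d$ only when $\epsi=O(1/d)$.
\begin{conjecture}
$\rholower(d)-1/2=\Theta\bigl(1/(d2^d)\bigr)$.
\end{conjecture}

\subsection{Organisation of the paper}\label{organisation}
In Section~\ref{sec:tree} we measure the loss in Moore's estimate by a weighted tree on the terminals, and show that terminals that are close in this tree give nearly antipodal vectors.
Theorem~\ref{main} is proved in Section~\ref{sec:scales}.
In Section~\ref{sec:antipodal} we estimate $A(X,\epsi)$, and deduce the three corollaries and the lower bounds in Theorems~\ref{supnorm} and \ref{allnorms}.
Section~\ref{sec:upper} contains the construction behind the upper bounds in these two theorems and in Theorem~\ref{sharp}.

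\section{The defect tree}\label{sec:tree}
In this section and the next, $T$ is a rooted tree with root $r$ in which every vertex other than a leaf has exactly two children.
Its vertices are placed in $X$, and its leaves form the set $N$ of terminals, where $\abs{N}\geq2$.
Edges of length $0$ are allowed.
We regard the edges as segments and write $d_T$ for distance along $T$, so that $\norm{p-q}\leq d_T(p,q)$ for any two points $p,q$ of $T$.

We use the familiar decomposition of $T$ into paths that lead to nearest leaves.
For each vertex $v$ let $h(v)$ be the least $d_T$-distance from $v$ to a leaf below it.
Choose such a nearest leaf $z(v)$ recursively, with $z(x)=x$ for a leaf $x$, and $z(v)\in\{z(v_1),z(v_2)\}$ if $v$ has children $v_1,v_2$.
The other member $x$ of $\{z(v_1),z(v_2)\}$ is said to be \emph{eliminated} at $v$.
Let $D(x)$ be the least distance in $X$ between a leaf below $v_1$ and a leaf below $v_2$, and put
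\begin{align*}
\pi(x)&:=z(v), & \lambda(x)&:=d_T(x,v),\\
a(x)&:=\lambda(x)-h(v), & w(x)&:=2\lambda(x)-D(x).
\end{align*}
Every leaf except $x_0:=z(r)$ is eliminated exactly once.
To treat $x_0$ in the same way, introduce a new symbol $*$ and put
\[\pi(x_0):=*,\qquad\lambda(x_0):=d_T(x_0,r),\qquad w(x_0):=2\lambda(x_0),\qquad\lambda(*):=0.\]
The \emph{defect tree} $S$ has vertex set $N\cup\{*\}$, root $*$, and an edge $x\pi(x)$ of weight $w(x)$ for each $x\in N$.
Let $W$ be its total weight, and $\omega(x,y)$ the weight of the path in $S$ from $x$ to $y$.

\begin{lemma}\label{basic}
We have $\sum_{x\in N}\lambda(x)=\ell(T)$ and $\mst(N)\leq2\ell(T)-W$.
Moreover, $0\leq a(x)\leq w(x)$ for all $x\in N\setminus\{x_0\}$, and
\begin{equation}\label{lipschitz}
\lambda(\pi(x))\geq\lambda(x)-w(x)\quad\text{for all }x\in N.
\end{equation}
\end{lemma}
\begin{proof}
Assign the edge above each vertex $v\neq r$ to the leaf $z(v)$.
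The edges assigned to $x$ form a path of length $\lambda(x)$ that starts at $x$.
This gives the first claim.

For each $x\neq x_0$ join a pair of leaves that attains $D(x)$.
By induction on $v$, these edges connect the leaves below any vertex $v$.
Hence $\mst(N)\leq\sum_{x\neq x_0}D(x)=2\ell(T)-W$.

Let $x$ be eliminated at $v$.
Then $a(x)\geq0$ by the definition of $h(v)$, and
\[D(x)\leq d_T(x,\pi(x))=\lambda(x)+h(v)=2\lambda(x)-a(x),\]
so $a(x)\leq w(x)$.
The path assigned to $\pi(x)$ reaches $v$, so $\lambda(\pi(x))\geq h(v)=\lambda(x)-a(x)$.
This proves \eqref{lipschitz} for $x\neq x_0$, and for $x_0$ it is trivial.
\end{proof}

If $\lambda(x)\geq s>0$, let $x^s$ be the point of $X$ reached by travelling a distance $s$ along $T$ from $x$ towards the root, and define
\[u_s(x):=\frac{x-x^s}{s}\in B_X.\]

\begin{lemma}\label{directions}
Let $s>0$, and let $x,y\in N$ be distinct, with $\lambda(x),\lambda(y)\geq2s$ and $\omega(x,y)\leq s$. Then
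\[\norm{u_s(x)-u_s(y)}\geq2-\frac{\omega(x,y)}{s}.\]
\end{lemma}
\begin{proof}
We first observe that if a leaf $q$ lies below a vertex $v$, then $z(v)=\pi^j(q)$ for some $j\geq0$, the leaves $q,\pi(q),\dots,\pi^j(q)$ all lie below $v$, and
\begin{equation}\label{depth}
d_T(q,v)=h(v)+\sum_{i=0}^{j-1}a(\pi^i(q)).
\end{equation}
This follows by induction on $v$.
Indeed, if $v'$ is the child of $v$ on the way to $q$, then $h(v')+d_T(v',v)=d_T(z(v'),v)$, which equals $h(v)$ if $z(v')=z(v)$, and $h(v)+a(z(v'))$ otherwise.

Now let $v$ be the lowest common ancestor of $x$ and $y$ in $T$, and let $E_x$ and $E_y$ be the sums in \eqref{depth} for $q=x$ and $q=y$.
By symmetry we may assume that the leaf $t$ eliminated at $v$ lies below the same child of $v$ as $y$.
The paths in $S$ from $x$ to $z(v)$ and from $y$ to $t$ use leaves below different children of $v$.
Together with the edge $t\pi(t)$ they therefore form the path in $S$ from $x$ to $y$.
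Since $a(t)$ is a term of $E_y$, Lemma~\ref{basic} gives
\begin{equation}\label{Ebound}
E_x+E_y\leq E_x+E_y-a(t)+w(t)\leq\omega(x,y).
\end{equation}
We have $d_T(x,y)=2h(v)+E_x+E_y$ and $\norm{x-y}\geq D(t)=2h(v)+2a(t)-w(t)$.
By \eqref{Ebound},
\begin{equation}\label{geodesic}
d_T(x,y)-\norm{x-y}\leq\omega(x,y).
\end{equation}

The leaf $y$ is eliminated at or below $v$, so $d_T(y,v)\geq\lambda(y)\geq2s$.
By \eqref{depth} and \eqref{Ebound}, $d_T(x,v)\geq d_T(y,v)-\omega(x,y)\geq s$.
Thus $x^s$ lies between $x$ and $v$, and $y^s$ lies between $y$ and $v$, which gives $\norm{x^s-y^s}\leq d_T(x,y)-2s$.
By the triangle inequality and \eqref{geodesic},
\[s\norm{u_s(x)-u_s(y)}\geq\norm{x-y}-\norm{x^s-y^s}\geq2s-\omega(x,y).\qedhere\]
\end{proof}

\section{Packing at all scales}\label{sec:scales}
Assume that $A(X,\epsi)\leq n$.
Lemma~\ref{directions} then bounds the number of paths of a given length in terms of $W$.
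However, $T$ may contain paths of arbitrarily many different orders of magnitude, and we cannot afford to use all of $W$ for each of them.
The next lemma uses each weight only over a range of scales of ratio $4n$.
For $s>0$ define
\[m(s):=\abs{\{x\in N:\lambda(x)\geq s\}},\qquad W(s):=\sum_{\substack{x\in N\\ s\leq\lambda(x)<4ns}}w(x).\]

\begin{lemma}\label{recursion}
For all $s>0$,
\[m(2s)\leq n\Bigl(m(4ns)+\frac{3W(s)}{\epsi s}\Bigr).\]
\end{lemma}
\begin{proof}
Call $x\in N$ \emph{long} if $\lambda(x)\geq2s$.
Let $F$ be the forest on $N\cup\{*\}$ formed by the edges $x\pi(x)$ with $s\leq\lambda(x)<4ns$.
Its total weight is $W(s)$.

Consider a component of $F$ that contains a long vertex, and let $z$ be its vertex nearest to the root of $S$.
No edge of $F$ leads upwards from $z$, so $\lambda(z)\geq4ns$ or $\lambda(z)<s$.
At most $m(4ns)$ components are of the first kind.
In a component of the second kind, \eqref{lipschitz} shows that the path from a long vertex to $z$ has weight greater than $s$.
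Hence at most $m(4ns)+W(s)/s$ components contain a long vertex.

Take such a component, of weight $W'$ say, and walk around it at unit speed with respect to the weights, using each edge twice.
Every vertex is first visited at some time in $[0,2W']$.
Group the vertices according to the interval $[i\epsi s,(i+1)\epsi s)$ that contains this time.
This gives at most $1+2W'/(\epsi s)$ groups, and $\omega(x,y)<\epsi s$ whenever $x$ and $y$ are in the same group.
By Lemma~\ref{directions}, the long vertices $x$ of one group have distinct vectors $u_s(x)$, and these form an $\epsi$-antipodal set.
So each group has at most $n$ long vertices.
Since $\epsi\leq1$, the total number of groups is at most
\[m(4ns)+\frac{W(s)}{s}+\frac{2W(s)}{\epsi s}\leq m(4ns)+\frac{3W(s)}{\epsi s}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\beta:=\epsi/(12n\log(4n))$.
Since $1/(2-\beta)\geq1/2+\beta/4$, it is enough to prove that
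\begin{equation}\label{goal}
\mst(N)\leq(2-\beta)\ell(T)
\end{equation}
for every Steiner tree $T$ of a set $N$ with $\abs{N}\geq2$.
We use induction on $\abs{N}$.

After pruning, all leaves of $T$ are terminals.
If some terminal is not a leaf, split $T$ there into two trees with fewer terminals.
Spanning trees of the two parts combine into a spanning tree of $N$, and \eqref{goal} follows by induction.
So we may assume that $N$ is the set of leaves.
Replace the two edges at each vertex of degree $2$ by a single edge, which does not increase the length.
Then insert a root in the middle of an edge, and split each vertex with more than two children by means of edges of length $0$.
Now $T$ is as in Section~\ref{sec:tree}.

By Lemma~\ref{basic}, $\int_0^\infty m(s)\,ds=\ell(T)$.
Also,
\[\int_0^\infty\frac{W(s)}{s}\,ds=\sum_{\substack{x\in N\\ \lambda(x)>0}}w(x)\int_{\lambda(x)/(4n)}^{\lambda(x)}\frac{ds}{s}\leq W\log(4n).\]
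Integrating the inequality of Lemma~\ref{recursion} therefore gives
\[\frac{\ell(T)}{2}\leq\frac{\ell(T)}{4}+\frac{3n\log(4n)}{\epsi}\,W,\]
that is, $W\geq\beta\ell(T)$.
Since $\mst(N)\leq2\ell(T)-W$, we obtain \eqref{goal}.
\end{proof}

\section{The size of nearly antipodal sets}\label{sec:antipodal}
\begin{proof}[Proof of Corollary~\ref{pconvex}]
If $X$ is not P-convex, Proposition~\ref{star} applies with $m$ arbitrarily large and $r$ arbitrarily close to $2$, so $\rho(X)=1/2$.

If $X$ is P-convex, then $P$ exists, because $A(X,\epsi)$ is non-decreasing in $\epsi$.
The lower bound is Theorem~\ref{main} with $n=P$ and $\epsi=1/P$.
The upper bound is trivial if $P=2$.
If $P\geq3$, the minimality of $P$ gives $P$ points of $B_X$ at mutual distances greater than $2-1/(P-1)$, and Proposition~\ref{star} gives $\rho(X)\leq P/(2P-3)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{reflexive}]
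A Steiner tree lies in a finite-dimensional subspace, so $\rho(Y)\geq\rho(X)$ whenever $Y$ is finitely representable in $X$.
If $\rho(X)>1/2$, every such Banach space $Y$ is therefore P-convex, and hence reflexive by Theorem~\ref{kottman}.
Thus $X$ is super-reflexive, a property that is preserved by renorming.
Conversely, by a theorem of Enflo \cite{Enflo} every super-reflexive space has an equivalent uniformly convex norm, and such a norm is P-convex.
\end{proof}

\begin{lemma}\label{three}
\textup{(1)} If $0<\epsi\leq2\delta_X(1/2)$, then $A(X,\epsi)=2$.

\textup{(2)} If $\epsi\leq1/2$ and $A(X^*,2\epsi)=2$, then $A(X,\epsi)=2$.
\end{lemma}
\begin{proof}
Clearly $A(X,\epsi)\geq2$.
Note also that $\delta_X(1/2)\leq1/4$, so $\epsi\leq1/2$ in both parts.
Suppose that $\{x_1,x_2,x_3\}$ is $\epsi$-antipodal.

(1) The definition of $\delta_X$, applied to $x_1$ and $-x_i$, gives $\norm{x_1+x_i}<1/2$ for $i=2,3$.
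Hence $\norm{x_2-x_3}<1$, a contradiction.

(2) With indices modulo $3$, choose unit functionals $x_i^*$ such that $\ipr{x_i^*}{x_i-x_{i+1}}>2-\epsi$.
Then $\ipr{x_i^*}{x_i}>1-\epsi$ and $\ipr{x_i^*}{x_{i+1}}<-1+\epsi$, so $\ipr{x_{i+1}^*-x_i^*}{x_{i+1}}>2-2\epsi$.
Thus the three functionals are $2\epsi$-antipodal, a contradiction.
\end{proof}

For $1<p\leq2$ the modulus of convexity of $\ell_p$ is at least $(p-1)t^2/8$; see Ball, Carlen and Lieb \cite{BCL}.
Lemma~\ref{three}(1) then gives
\begin{equation}\label{Alp}
A\bigl(\ell_p,(p-1)/16\bigr)=2\qquad(1<p\leq2).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{lp}]
If $A(X,\epsi)=2$, then $\rho(X)\geq1/2+\epsi/200$ by Theorem~\ref{main}.
The first claim now follows from Lemma~\ref{three}(1), or from Theorem~\ref{moore} if $\delta_X(1/2)=0$.
By \eqref{Alp} and Lemma~\ref{three}(2), $A(\ell_p,\kappa/32)=2$ for all $1<p<\infty$, which gives the lower bound for $\ell_p$.

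For the upper bound apply Proposition~\ref{star} to standard basis vectors if $p\leq2$, and to the normalised rows of large Hadamard matrices if $p\geq2$.
The mutual distances are $2^{1-t}$, where $t:=\min\{1/p,1-1/p\}\leq\kappa$.
Hence $\rho(\ell_p)\leq2^t/2\leq(1+t)/2$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{supnorm} and \ref{allnorms}]
The unit ball of $\ell_\infty^d$ is a union of $2^d$ cubes of diameter $1$, so $A(\ell_\infty^d,1)\leq2^d$.
Apply Theorem~\ref{main} and note that $48\log2<34$.

For a general $d$-dimensional $X$ we use the standard volume argument, as in Danzer and Gr\"unbaum \cite{DG}.
The balls of radius $1-\epsi/2$ around the points of an $\epsi$-antipodal set are disjoint, and they lie in $(2-\epsi/2)B_X$.
For $\epsi=1/d$ this gives
\[A(X,1/d)\leq\Bigl(\frac{4d-1}{2d-1}\Bigr)^d=2^d\Bigl(1+\frac{1}{4d-2}\Bigr)^d<2^{d+1}.\]
Apply Theorem~\ref{main} with $n=2^{d+1}$, and note that $96\log2<67$.
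\end{proof}

\section{Upper bounds}\label{sec:upper}
Our examples consist of a path with many \emph{brooms} attached to it.
A broom is a handle of length $1-c$ that ends in a star with edges of length $c$.
\begin{lemma}\label{brooms}
Let $J$ be a finite set with $\abs{J}\geq2$.
For each $t\in J$ let $g_t\in X$, $s_t\in B_X$ and $0<c_t\leq1/2$, and let $U_t\subset B_X$ consist of $M$ points at mutual distance $2$.
Suppose that the points $g_t$ lie on a polygonal path of length at most $L$, and that any two of the sets
\[N_t:=g_t+(1-c_t)s_t+c_tU_t\qquad(t\in J)\]
are at distance at least $2$ from each other. Then
\[\rho(X)\leq\frac12+\frac{L+1}{2M\sum_{t\in J}c_t}.\]
\end{lemma}
\begin{proof}
Let $N:=\bigcup_tN_t$ and $Q:=\abs{J}-1+(M-1)\sum_tc_t$.
Then $Q\geq M\sum_tc_t$, since $\abs{J}-1\geq\abs{J}/2\geq\sum_tc_t$.
Join $g_t+(1-c_t)s_t$ to $g_t$ and to each point of $N_t$.
Together with the path this gives
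\[\smt(N)\leq L+\sum_t(1-c_t+Mc_t)=L+1+Q.\]
A spanning tree of $N$ has $M\abs{J}-1$ edges.
At most $M-1$ of them lie within any one $N_t$, and these have length $2c_t\leq2$.
All other edges have length at least $2$.
Therefore
\[\mst(N)\geq2(M\abs{J}-1)-(M-1)\sum_t(2-2c_t)=2Q.\qedhere\]
\end{proof}

Two brooms can be attached at a distance comparable to the \emph{smaller} of their two stars, so the same path can be used once for each dyadic scale.
Dyadic placements of this kind are also behind the logarithmic lower bound for online Steiner trees of Imase and Waxman \cite{IW}.

Let $k\geq1$ and $d\geq2k$.
For $j\in[k]$ let $I_j$ be the set of odd multiples of $2^{-j}$ in $(0,1)$, and let $I:=I_1\cup\dots\cup I_k$.
For $t\in I_j$ put
\[c_t:=2^{-j-1},\qquad V_t:=\bigl\{u\in\{-1,1\}^d:u(k+j)=1\bigr\}.\]
Define $\sigma_t\in\{-1,1\}^d$ to be $1$ in coordinate $k+j$ and in each coordinate $i\in[k]$ for which the $i$-th binary digit of $t$ is $1$, and to be $-1$ elsewhere.
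(We use terminating binary expansions.)
The vectors $\sigma_t$ are distinct, and since $\abs{I_j}=2^{j-1}$,
\begin{equation}\label{count}
\abs{V_t}=2^{d-1},\qquad\sum_{t\in I}c_t=k/4.
\end{equation}

\begin{lemma}\label{dyadic}
Let $t\in I_j$ and $t'\in I_{j'}$ be distinct, and let $q\in(1-c_t)\sigma_t+c_tV_t$ and $q'\in(1-c_{t'})\sigma_{t'}+c_{t'}V_{t'}$.
\begin{enumerate}
\item If $j=j'$ and $t>t'$, then $q(i)-q'(i)\geq2-(t-t')$ for some $i\in[k]$.
\item If $j<j'$, then $q(k+j)-q'(k+j)\geq2-\dist(t',I_j)$.
\end{enumerate}
In all cases $\norm{q-q'}_\infty\geq2-\abs{t-t'}$.
\end{lemma}
\begin{proof}
(1) Let $i$ be the first place at which the binary expansions of $t$ and $t'$ differ.
Then $\sigma_t(i)=1$ and $\sigma_{t'}(i)=-1$, so $q(i)-q'(i)\geq2-4c_t$.
Also, $4c_t=2^{1-j}\leq t-t'$.

(2) Here $q(k+j)=1$ and $q'(k+j)\leq-1+2c_{t'}$, while $2c_{t'}=2^{-j'}\leq\dist(t',I_j)$.

The last statement follows by symmetry, as $\dist(t',I_j)\leq\abs{t-t'}$.
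\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{supnorm} and \ref{allnorms}]
It is enough to consider $\ell_\infty^d$.
The bound is trivial for $d\leq3$, so let $d\geq4$ and $k:=\lfloor d/2\rfloor$.
For $t\in I$ define $g_t\in\ell_\infty^d$ by
\[g_t(i):=t\quad(i\in[k]),\qquad g_t(k+j):=-\dist(t,I_j)\quad(j\in[k]),\]
and $g_t(d):=0$ if $d$ is odd.
Then $\norm{g_t-g_{t'}}_\infty\leq\abs{t-t'}$, so these points lie on a path of length at most $1$.

We apply Lemma~\ref{brooms} with $J=I$, $s_t=\sigma_t$ and $U_t=V_t$.
In case (1) of Lemma~\ref{dyadic} we have $g_t(i)-g_{t'}(i)=t-t'$, and in case (2) we have $g_t(k+j)-g_{t'}(k+j)=\dist(t',I_j)$.
In both cases $\norm{(g_t+q)-(g_{t'}+q')}_\infty\geq2$, as required.
By \eqref{count},
\[\rho(\ell_\infty^d)-\frac12\leq\frac{8}{k2^d}\leq\frac{16}{(d-1)2^d}.\]
If $d\geq32$, then $k\geq16$ and $8/(k2^d)\leq2^{-d-1}$, so \eqref{cube} is strict.
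\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
If $\epsi\geq1/64$, take $X=\ell_\infty^d$ with $d=\lfloor\log_2n\rfloor$.
Then $A(X,\epsi)\leq2^d\leq n$, and the estimate follows from Theorem~\ref{supnorm} (it is trivial if $d=1$).

From now on let $\epsi<1/64$, and put
\[\theta:=64\epsi<1,\qquad p:=1+\theta/2,\qquad R:=\lceil1/\theta\rceil\geq2.\]
By \eqref{Alp}, $A(\ell_p^R,2\epsi)=2$.
The basis vectors of $\ell_p^R$ are at mutual distance $2^{1/p}\geq2^{1-\theta/2}\geq2-\theta$.
If $n<20$ we may therefore take $X=\ell_p^R$, since Proposition~\ref{star} gives $\rho(X)\leq R/((R-1)(2-\theta))=1/2+O(\theta)$.

Let $n\geq20$, let $k\geq1$ be the largest integer with $5\cdot4^k\leq n$, and let $d:=2k$.
Let $X$ be $\bR\times\bR^d\times\bR^d\times\bR^R$ with the norm
\begin{equation}\label{norm}
\norm{(\alpha,x,y,z)}:=\abs{\alpha}+\max\bigl\{\norm{x}_\infty,\ \theta\norm{x}_\infty+(1-\theta)\norm{y}_\infty,\ \norm{z}_p\bigr\}.
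\end{equation}

We first show that $A(X,\epsi)\leq n$.
Consider an $\epsi$-antipodal set.
Two points of $B_X$ whose first components $\alpha,\alpha'$ have the same sign are at distance at most $2-2\min\{\abs{\alpha},\abs{\alpha'}\}$.
After discarding at most two points we may therefore assume that $\abs{\alpha}<\epsi/2$ for all of them.
For the difference of any two remaining points, the maximum in \eqref{norm} then exceeds $2-2\epsi$.

Divide the remaining points into $2\cdot2^d$ classes.
A point with $\norm{x}_\infty\geq1/2$ is classified by a closed orthant that contains $x$, and any other point by a closed orthant that contains $y$.
Note that two vectors $b,b'$ in the same orthant satisfy $\norm{b-b'}_\infty\leq\max\{\norm{b}_\infty,\norm{b'}_\infty\}$.

Consider the difference of two points in the same class.
The first term of the maximum is at most $1$ for both kinds of class.
In a class of the first kind $\norm{x-x'}_\infty\leq\norm{x}_\infty+\norm{x'}_\infty-1/2$, so the second term is at most $2-\theta/2$.
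In a class of the second kind, with $\norm{y}_\infty\geq\norm{y'}_\infty$ say, the second term is at most
\[\theta\norm{x}_\infty+(1-\theta)\norm{y}_\infty+\theta\norm{x'}_\infty\leq3/2.\]
All these bounds are less than $2-2\epsi$, and it follows that $\norm{z-z'}_p>2-2\epsi$.
Since $A(\ell_p^R,2\epsi)=2$, each class has at most two points.
Hence $A(X,\epsi)\leq2+4\cdot4^k\leq n$.

Next we apply Lemma~\ref{brooms} with $J=[R]\times I$ and
\begin{align*}
g_{(r,t)}&:=(\theta(2r+t),0,0,0), & c_{(r,t)}&:=c_t,\\
s_{(r,t)}&:=(0,\sigma_t,\sigma_t,e_r), & U_{(r,t)}&:=\{(0,u,\sigma_t,e_r):u\in V_t\}.
\end{align*}
The vector $s_{(r,t)}$ and the points of $U_{(r,t)}$ have norm $1$, and the latter are at mutual distance $2$.
The points of $N_{(r,t)}$ have the form $(\theta(2r+t),q,\sigma_t,e_r)$, with $q$ as in Lemma~\ref{dyadic}.
Two such points with $r\neq r'$ are at distance at least $\theta+2^{1/p}\geq2$.
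If $r=r'$ and $t\neq t'$, then by Lemma~\ref{dyadic} their distance is at least
\[\theta\abs{t-t'}+\theta(2-\abs{t-t'})+2(1-\theta)=2.\]
We may take $L=2\theta R$, and then $L+1\leq3\theta R$.
By \eqref{count} and the choice of $k$,
\[\rho(X)-\frac12\leq\frac{3\theta R}{2\cdot2^{2k-1}\cdot Rk/4}=\frac{12\theta}{k4^k}=O\Bigl(\frac{\epsi}{n\log n}\Bigr).\qedhere\]
\end{proof}

\end{document}
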